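\documentstyle[aps,preprint]{revtex}
\begin{document}
\title{\bf Exact Bounds on the Composite Fermion Effective Mass in High Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parameter-free upper bounds are derived for the energy gaps of Composite Fermions (CF) in the lowest Landau level of a layer of any thickness $w$. At $\nu=p/(2p+1)$ the neutral gap cannot exceed $e^2/[4\pi\epsilon\epsilon_0w(p+1)]$, whatever the magnetic field. At fixed thickness this excludes a gap growing like $\sqrt{B^*}$, and the corresponding effective mass must rise at least linearly with field. The bound coincides with the long wavelength single mode energy of the Laughlin state in the thick layer limit, and a refined form lies about 7\% above that energy at zero thickness. The gap for adding charge can grow at most logarithmically with field.
\end{abstract}
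\pacs{73.43.Cd, 73.43.Lp, 71.10.Pm}

The main series of the Fractional Quantum Hall Effect (FQHE) is usually pictured as the integer effect of Composite Fermions (CF) moving in an effective field $B^*=B(1-2\nu)$.\cite{jain,hlr} At a fraction with denominator $q$ we have $|B^*|=B/q$, and an energy gap $\Delta$ is conventionally quoted as a mass $M^*=\hbar e|B^*|/\Delta$. The kinetic energy is frozen, so this mass comes from the Coulomb interaction alone, and its dependence on field is a many body problem with no small parameter.

Leadley {\it et al.}\cite{lead} followed the mass up to $B^*=14$T and fitted it by $M^*=(0.510+0.083|B^*|)m_e$, with $B^*$ in tesla. Above 2T their data were also described by $\Delta\propto\sqrt{B^*}$, for which they gave a dimensional argument. The first form makes the gap saturate, while the second lets it grow without limit. Perturbative gauge theory predicts $\Delta\propto1/(q\ln q)$ at large $q$.\cite{hlr,sh} Numerical work\cite{park,morf,zhao} and experiment\cite{rosales} show that the thickness of the layer lowers the gaps, but they treat particular fractions and widths.

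Exact results are scarcer. Building on the single mode approximation of Girvin, MacDonald and Platzman (GMP),\cite{gmp} Haldane\cite{haldane} and Golkar, Nguyen and Son\cite{gns} bounded the neutral gap by the ratio of a shear modulus to the Hall viscosity. Haussmann, Mori and MacDonald\cite{hmm} related the mean energy for adding and removing an electron to the ground state energy. Both results involve an unknown property of the ground state. Positivity constraints have recently given numerical lower bounds on the ground state energy,\cite{boot} and lower bounds on the gap are now known for short range model interactions.\cite{lower}

In this paper we eliminate the unknown ground state, and bound the gaps of the Coulomb problem in closed form for all fractions of the main series and all layer profiles. Write $\tilde e^2=e^2/4\pi\epsilon\epsilon_0$, let $\zeta(z)$ be the normalised subband wavefunction, and define the thickness by $1/w=\int|\zeta|^4dz$. Our main result is that an incompressible liquid with topological shift ${\cal S}$ has a neutral gap obeying
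\begin{equation}
|{\cal S}-1|\,\Delta\le\min\left(\frac{\tilde e^2}{w},\ \frac{7}{16}\frac{\tilde e^2}{\ell}\right),
\label{eqn-main}
\end{equation}
where $\ell=\sqrt{\hbar/eB}$. The new step is that the Pauli principle fixes enough moments of the structure factor to bound the shear modulus of every state.

We consider $N$ spin polarised electrons in one subband and the lowest Landau level, without disorder, on a torus with $N_\phi=N/\nu$ flux quanta. Lengths are in units of $\ell$ and energies in units of $\tilde e^2/\ell$ unless the units are shown. Let $\rho_{\bf k}=\sum_je^{i{\bf k}\cdot{\bf R}_j}$ be the guiding centre density and put $x=k^2$. Apart from a constant energy per electron the Hamiltonian is
\begin{equation}
H=\frac1{2N_\phi}\sum_{{\bf k}\ne0}u(x)\,e^{-x/2}\rho_{\bf k}\rho_{-{\bf k}},
\qquad
u(x)=\frac1\pi\int\frac{|f(k_z)|^2\,dk_z}{x+k_z^2},
\label{eqn-h}
\end{equation}
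where $f$ is the Fourier transform of $|\zeta|^2$. The only properties of the profile that we need are
\begin{equation}
|f|\le1,\qquad \int\frac{dk_z}{2\pi}|f|^2=\frac1w .
\label{eqn-f}
\end{equation}
A layer of zero thickness has $f=1$ and $u=1/k$. Particle-hole conjugation leaves $H$ unchanged, so $\nu$ and $1-\nu$ have the same spectrum at the same field.

For any state, pure or mixed, the projected structure factor $S({\bf k})=e^{-x/2}\langle\rho_{\bf k}\rho_{-{\bf k}}\rangle/N$ is non-negative. We use it as a weight and define
\begin{equation}
[g]=\frac1{N_\phi}\sum_{{\bf k}\ne0}g(x)\,S({\bf k}),
\end{equation}
so that $\langle H\rangle=N[u]/2$. The distribution of the separation between two electrons is
\begin{equation}
G({\bf r})=\frac1N\Big\langle\sum_{i\ne j}\delta({\bf r}-{\bf r}_i+{\bf r}_j)\Big\rangle
=\frac1{2\pi N_\phi}\sum_{\bf k}e^{-i{\bf k}\cdot{\bf r}}\left(S({\bf k})-e^{-x/2}\right),
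\label{eqn-g}
\end{equation}
where the sum now includes $S(0)=N$. As a function of the complex separation $\xi$ of a pair, a lowest Landau level wavefunction is $e^{-|\xi|^2/8}$ times an odd analytic function $c_1\xi+c_3\xi^3+\ldots$. In its squared modulus the cross term between $c_1$ and $c_3$ vanishes on averaging over the direction of $\xi$. The angular average of $G$ is therefore
\begin{equation}
\frac{a}{8\pi}\,r^2\left(1-\frac{r^2}4\right)+O(r^6),\qquad a\ge0 .
\end{equation}
Here $a$ is the number of pairs per electron with relative angular momentum one.

We compare this with Eq.~(\ref{eqn-g}), in which $e^{-i{\bf k}\cdot{\bf r}}$ averages to $1-xr^2/4+x^2r^4/64+\ldots$. The sums $N_\phi^{-1}\sum_{\bf k}x^je^{-x/2}$ equal 1, 2 and 8 for $j=0,1,2$, up to terms exponentially small in $N_\phi$, which we drop. The coefficients of $r^0$, $r^2$ and $r^4$ give
\begin{equation}
[1]=1-\nu,\qquad[x]=2-a,\qquad[x^2]=4[x].
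\label{eqn-sum}
\end{equation}
These sum rules are implicit in the pair expansion of GMP and in Haldane's self-duality of the structure factor.\cite{gmp,haldane} The last one says that, with the weight $xS({\bf k})$, the mean of $k^2\ell^2$ is exactly 4 in every state.

Next we need the relation between gap and shear of Refs.~\cite{haldane,gns}, which we rederive to fix the normalisation and the assumptions. Keeping the $\rho_{\bf k}$ fixed, replace $x$ in Eq.~(\ref{eqn-h}) by ${\bf k}\cdot\exp(\alpha_1\sigma_z+\alpha_2\sigma_x){\bf k}$, where the $\sigma$ are Pauli matrices. This change preserves areas, so the result is the same physical Hamiltonian on a torus of different shape. The shapes form a hyperbolic plane with geodesic coordinates $\alpha_1,\alpha_2$, and its Laplacian at the origin is $\nabla^2=\partial_1^2+\partial_2^2$.

By an incompressible liquid with gap $\Delta$ and shift ${\cal S}$ we mean that the following hold as $N\to\infty$, for all shapes in some fixed open set.
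(i) A group of $D$ ground states lies at least $\Delta$ below all other states with the same $N$.
(ii) Their mean energy per electron $\bar E/N$ has a limit independent of the shape.
(iii) Their mean Berry curvature with respect to $\alpha_1,\alpha_2$ has magnitude $|{\cal F}|=N|{\cal S}-1|/4+o(N)$.
The last condition is the standard statement that the Hall viscosity is $\hbar n_e{\cal S}/4$, of which $\hbar n_e/4$ belongs to the cyclotron motion.\cite{haldane,read} For the CF state at $\nu=p/(2p+1)$ it holds with ${\cal S}=p+2$.\cite{read,pu} Nothing else from CF theory is used.

Let $T_1$ and $T_2$ be the matrix elements of $\partial_1H$ and $\partial_2H$ between a ground state and an excited state, and let $\omega\ge\Delta$ be their energy difference. Perturbation theory gives
\begin{equation}
\nabla^2\bar E=\langle\nabla^2H\rangle-\frac2D\sum\frac{|T_1|^2+|T_2|^2}{\omega},
\qquad
{\cal F}=\frac2D\,{\rm Im}\sum\frac{T_1^*T_2}{\omega^2},
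\label{eqn-pert}
\end{equation}
where the sums run over all such pairs and $\langle\ \rangle$ is the average over the ground states. Since $2|T_1T_2|\le|T_1|^2+|T_2|^2$, at every shape in the set
\begin{equation}
2\Delta|{\cal F}|\le\langle\nabla^2H\rangle-\nabla^2\bar E .
\label{eqn-shear}
\end{equation}
We average this over shapes with a smooth, non-negative, normalised weight $\chi$ that vanishes outside a compact part of the set. The last term becomes $\int\bar E\,\nabla^2\chi$, which is $o(N)$ by (ii) because $\int\nabla^2\chi=0$. It remains to bound $\langle\nabla^2H\rangle$.

For ${\bf k}$ at angle $\theta$ the deformation changes $x$ by $x(\alpha_1\cos2\theta+\alpha_2\sin2\theta)+x(\alpha_1^2+\alpha_2^2)/2$ to second order. Thus $\nabla^2$ acts on a function of $x$ as $\partial_xx^2\partial_x$. Applying this to $ue^{-x/2}$ we obtain
\begin{equation}
\langle\nabla^2H\rangle=\frac N4[xF],
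\qquad
F(x)=\frac12\left\{(x-4)u+4(2-x)u'+4xu''\right\}.
\label{eqn-F}
\end{equation}
Inserting $u$ from Eq.~(\ref{eqn-h}) gives
\begin{equation}
F(x)=\int\frac{dk_z}{2\pi}|f|^2\,\psi(x,k_z^2),
\qquad
\psi(x,s)=1-\frac s{x+s}-\frac{4s}{(x+s)^2}-\frac{8s}{(x+s)^3}.
\label{eqn-psi}
\end{equation}
Each term of $\psi$ is concave in $x$, so $F$ is concave for every layer profile and lies below its tangent at $x=4$. The inequality
\begin{equation}
F(x)\le U+F'(4)(x-4)-\gamma\,\frac{(x-4)^2}{4x},\qquad U=F(4),
\label{eqn-tan}
\end{equation}
therefore holds for all $x>0$ with $\gamma=0$. For a given profile a positive $\gamma$ may also be allowed.

We multiply Eq.~(\ref{eqn-tan}) by $x$ and apply the sum rules. The term in $F'(4)$ cancels, and $[(x-4)^2]=4(2-4\nu+a)$. Hence
\begin{equation}
[xF]\le(2-a)U-\gamma(2-4\nu+a)\le2U-2\gamma(1-2\nu),
\label{eqn-mod}
\end{equation}
where we used $a\ge0$, $\gamma\ge0$ and the fact, seen below, that $U>0$. This bound on the shear modulus holds for every state and every shape of torus. Combining it with Eqs.~(\ref{eqn-shear}) and (\ref{eqn-F}) and condition (iii), and letting $N\to\infty$, we find
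\begin{equation}
|{\cal S}-1|\,\Delta\le U-\gamma(1-2\nu),
\qquad
U=\tilde e^2\int\frac{dk_z}{2\pi}\,|f(k_z)|^2\,\frac{8(8+k_z^2\ell^2)}{(4+k_z^2\ell^2)^3}.
\label{eqn-full}
\end{equation}
The last factor in the integrand lies between 0 and 1, so Eq.~(\ref{eqn-f}) gives $U\le\tilde e^2/w$. Using $|f|\le1$ instead gives $U\le7\tilde e^2/16\ell$. With $\gamma=0$ this proves Eq.~(\ref{eqn-main}).

At $\nu=p/q$ with $q=2p+1$ we have ${\cal S}-1=(q+1)/2$. Particle-hole symmetry carries the result over to $\nu=(p+1)/q$, so on both sides of $\nu=1/2$
\begin{equation}
\Delta\le\frac{2U}{q+1},
\qquad
M^*\ge\frac{\hbar e}{2U}\,(B+|B^*|)\ge\frac{\hbar ew}{2\tilde e^2}\,(B+|B^*|).
\label{eqn-mass}
\end{equation}
At fixed thickness the gap is thus bounded independently of the field, and the mass must grow at least linearly.

For a layer of zero thickness the constant can be improved. There $F=(k-2/k-1/k^3)/2$, $U=7/16$ and $F'(4)=27/128$, so that
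\begin{equation}
\frac{4x\{U+F'(4)(x-4)-F(x)\}}{(x-4)^2}
=\frac7{20}+\frac{79k^3-4k^2-144k+80}{160\,k(k+2)^2}.
\end{equation}
The cubic is positive for $k>0$, since 125 times it equals $(5k-4)^2(395k+612)+160k+208$. We may therefore take $\gamma=7/20$, which gives
\begin{equation}
\Delta\le\frac{7}{8(q+1)}\left(1-\frac4{5q}\right)\frac{\tilde e^2}{\ell}.
\label{eqn-2d}
\end{equation}
In units of $\tilde e^2/\ell$ this is 0.1604, 0.1225 and 0.0969 at $\nu=1/3$, 2/5 and 3/7. For comparison, the long wavelength energy that GMP obtained numerically from the Laughlin wavefunction at $\nu=1/3$ is about 0.15.\cite{gmp}

How much is lost for a thick layer? Asymptotically, Eq.~(\ref{eqn-mod}) loses nothing. When a fixed profile is stretched, $w|f|^2dk_z/2\pi$ is a probability distribution that concentrates at $k_z=0$, where $\psi=1$. The Laughlin state at $\nu=1/m$ has ${\cal S}=m$, $a=0$ and, in the infinite system, $S\simeq S_4k^4$ at small $k$ with $S_4=(m-1)/8$.\cite{gmp} Since $|x\psi|\le x+1+2/x$, dominated convergence gives $w[xF]\to[x]=2$. The bound $[xF]\le2/w$ is therefore optimal. Moreover, the $k\to0$ limit of the GMP single mode energy is $[xF]/16S_4$, and this becomes
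\begin{equation}
\Delta_{\rm GMP}\simeq\frac{\tilde e^2}{(m-1)\,w}\qquad(w\gg\ell),
\end{equation}
which is exactly the limit set by Eq.~(\ref{eqn-main}). The lowest excitation may of course lie below the single mode energy.

Transport is governed by charged excitations, and the sum rules bound these too, without assumptions (i)--(iii). Let $E(N)$ be the lowest eigenvalue of $H$ at fixed $N_\phi$, and define the gap per fractional charge by
\begin{equation}
\Delta_c=\{E(N+1)+E(N-1)-2E(N)\}/q .
\end{equation}
It equals the activation gap when an added electron or hole separates into $q$ free quasiparticles, though not if these bind.\cite{bind}

We start from the first moments of the removal and addition spectra, as in Ref.~\cite{hmm}. The Hamiltonian is a two body operator plus $Nv/2$, where $v=N_\phi^{-1}\sum_{{\bf k}\ne0}ue^{-x/2}$. If $c_j$ removes an electron from orbital $j$, then $\sum_jc_j^\dagger Hc_j=(N-2)H+Nv/2$ on $N$ electron states. Using the states $c_j|0\rangle$ as trial states, and then doing the same for holes, we get
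\begin{equation}
E(N-1)\le E(N)-\frac{2E(N)}N+\frac v2,
\qquad
E(N+1)\le E(N)-\frac{2E(N)}{N_\phi-N}+\frac v2 .
\end{equation}
Their sum gives $q\Delta_c\le v-[u]/(1-\nu)$. By Eq.~(\ref{eqn-h}) $u$ is convex and decreasing, so Jensen's inequality and Eq.~(\ref{eqn-sum}) give $[u]/[1]\ge u([x]/[1])\ge u(2/(1-\nu))$. For a large system, therefore,
\begin{equation}
q\Delta_c\le\int_0^\infty u(k^2)\,e^{-k^2/2}\,k\,dk-u\!\left(\frac2{1-\nu}\right).
\label{eqn-charge}
\end{equation}
At zero thickness the right side is $\sqrt{\pi/2}-\sqrt{(1-\nu)/2}$, which is below 0.754 for $\nu\le1/2$.

In general Eq.~(\ref{eqn-f}) implies $u\le1/k$ and $u\le2/wk^2$. We use the first for $k<2/w$ and the second for $k>2/w$, together with the bound $E_1(y)\le\ln(1+1/y)$ on the exponential integral. The result is
\begin{equation}
\Delta_c\le\frac{\tilde e^2}{qw}\left\{2+\ln\left(1+\frac{w^2}{2\ell^2}\right)\right\}.
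\label{eqn-log}
\end{equation}
So at fixed thickness and filling the charged gap cannot follow $\sqrt{B^*}$ either. It grows at most as $\ln B$.

To compare with Ref.~\cite{lead} we model the heterojunctions by the Fang-Howard profile,\cite{afs} $|\zeta|^2\propto z^2e^{-bz}$. Neglecting the depletion charge, $b^3=33\pi n_e/2a_B$, and we take $\epsilon=12.7$ and an effective Bohr radius $a_B=10.0$nm. Then $w=16/3b$ and $u=b(8b^2+9bk+3k^2)/8k(b+k)^3$. With $\beta=b\ell$, Eq.~(\ref{eqn-F}) gives
\begin{equation}
U=\frac{\tilde e^2}{w}\;\frac{7\beta^4+70\beta^3+220\beta^2+240\beta+96}{3(\beta+2)^5}.
\label{eqn-fh}
\end{equation}
Table~\ref{tab:mass} lists the resulting bounds. The comparison identifies the neutral gap with the CF Landau level spacing, as the independent CF analysis of the experiment does.

Three points follow. First, $U$ is already 80--86\% of $\tilde e^2/w$ in these samples, so the bound is set mainly by the thickness rather than the magnetic length. Because $w\propto n_e^{-1/3}$ in a heterojunction, the ceiling at fixed $\nu$ rises only as $B^{1/3}$. Second, along the $\nu=1/3$ entries the minimum mass rises by $0.04m_e$ per tesla of $B^*$, about half the measured slope. Third, $B^*$ cannot be the only variable that matters. As $B^*\to0$ the bound increases with density. It is $0.45m_e$ for the densest sample and passes the fitted intercept of $0.51m_e$ at $n_e\approx6\times10^{15}$m$^{-2}$.

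The excited states in Eq.~(\ref{eqn-pert}) have zero wavevector and angular momentum two. For independent CFs they would lie two CF Landau levels up, which would double the bound on the mass and bring its slope close to the measured one. We regard this agreement as suggestive only, since CFs interact.

The bounds have limits. They neglect disorder and the mixing of Landau levels and subbands, and a real well will populate a second subband at high enough density. They do not show that a gap exists. Nor do they decide whether the mass diverges at $\nu=1/2$: CF theory predicts that the activation gap\cite{sh} and the magnetoroton minima\cite{roton} fall faster than $1/q$, which is consistent with our results but does not follow from them.

In conclusion, three sum rules and the concavity of a single function bound the neutral gap of every state of the main FQHE series, for any layer profile and with no knowledge of the wavefunction. The ceiling $2\tilde e^2/(q+1)w$ is independent of magnetic field, and the charged gap obeys a similar bound up to a logarithm. Of the two descriptions of the pulsed field data, a mass rising linearly with field is compatible with these bounds at fixed thickness, while a $\sqrt{B^*}$ gap can hold only over a limited range.

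\begin{table}
\caption{Lower bound on $M^*$ from Eqs.~(\ref{eqn-mass}) and (\ref{eqn-fh}) for samples of Ref.~\protect\cite{lead}, compared with the linear fit reported there.}
\label{tab:mass}
\begin{tabular}{lccccccc}
Sample & $n_e$ & $\nu$ & $|B^*|$ & $w$ & $U$ & Bound & Fit\\
 & $10^{15}$m$^{-2}$ & & T & nm & K & $m_e$ & $m_e$\\
\hline
G646 & 0.63 & 1/3 & 2.6 & 36 & 29 & 0.24 & 0.73\\
G640 & 1.17 & 1/3 & 4.8 & 29 & 37 & 0.35 & 0.91\\
G650 & 2.26 & 1/3 & 9.3 & 23 & 48 & 0.53 & 1.29\\
G148 & 3.26 & 1/3 & 13.5 & 21 & 55 & 0.66 & 1.63\\
G902b & 4.84 & 2/3 & 10.0 & 18 & 58 & 0.47 & 1.34\\
G902b & 4.84 & $\to1/2$ & $\to0$ & 18 & 60 & 0.45 & 0.51
\end{tabular}
\end{table}

\end{document}
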